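\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\fr}{\mathfrak}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\begin{document}

\title[Einstein metrics on full flag manifolds]{Exponentially many homogeneous Einstein metrics on full flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a compact simple Lie group of rank $\ell$ with maximal torus $T$. By an iterated gluing construction we prove that, for all large $\ell$, the full flag manifold $K/T$ admits at least $c^{\ell}$ pairwise non-homothetic invariant Einstein metrics, where $c>1$ is an absolute constant. We also prove that $SU(2)/T$ and $SU(3)/T$ are the only spaces $K/T$ on which every invariant Einstein metric is K\"ahler or normal.
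\end{abstract}

\maketitle

\section*{Introduction}

A Riemannian metric $g$ is Einstein if $\Ric_g=\lambda g$ for a constant $\lambda$. For invariant metrics on a compact homogeneous space this is a system of algebraic equations, and one would like to know how many positive solutions it has. B\"ohm, Wang and Ziller \cite{BWZ} conjectured that, up to scale, the number is finite when the isotropy summands are pairwise inequivalent. Full flag manifolds $K/T$, with $K$ compact, connected and simple and $T$ a maximal torus, are basic examples of such spaces.

Call two metrics \emph{homothetic} if they are isometric after scaling. Up to homothety $K/T$ has one invariant K\"ahler--Einstein metric, and its normal metric is Einstein exactly when all roots have the same length \cite{WZ}. We write $\cN(K)$ for the number, possibly infinite, of homothety classes of invariant Einstein metrics on $K/T$ that are neither K\"ahler nor normal.

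Arvanitoyeorgos, Chrysikos and Sakane \cite{ACS} proved that $\cN(G_2)=2$. This gave the first exceptional group with $\cN(K)>0$, and they pointed to the difficulty of treating $F_4$, $E_6$, $E_7$ and $E_8$. For classical groups of small rank, the computations of Grama and Martins \cite{GM} and of Bettiol and Friedman \cite{BF} give at least $12$, $35$, $5$, $4$ and $5$ classes of invariant Einstein metrics for $SU(5)$, $SU(6)$, $SO(7)$, $Sp(3)$ and $SO(8)$, respectively. Families in arbitrary rank were found in \cite{Arv,Sak,DN}; see also \cite{AS}. Each of these gives a bounded number of classes on a given space. For instance, the $n!/2+n+1$ metrics on $SU(n)/T$ of \cite{Arv} fall into three classes. We know of no earlier proof that $\cN(K)$ is unbounded. For the Ledger--Obata spaces, whose group is not simple, a lower bound by the partition function was obtained in \cite{CNN}. Our main result is the following.

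\begin{thmA}
There are absolute constants $c>1$ and $\ell_0$ such that
\[
\cN(K)\ge c^{\ell}
\]
for every compact simple Lie group $K$ of rank $\ell\ge\ell_0$. The metrics constructed are nondegenerate, and hence isolated, solutions of the Einstein equation with fixed Einstein constant.
\end{thmA}

The second result has no restriction on the rank.

\begin{thmB}
Let $K$ be a compact simple Lie group. Then $\cN(K)\ge1$ if and only if $K$ is not locally isomorphic to $SU(2)$ or $SU(3)$. Moreover $\cN(F_4)\ge2$, $\cN(E_7)\ge2$ and $\cN(E_8)\ge6$.
\end{thmB}

The proof of Theorem A starts from Sakane's Einstein metric on $SU(2p)/T$ \cite{Sak}, which takes the value $p+2$ on the roots of $S(U(p)\times U(p))$ and $3p-2$ on the others. We show that its limit as $p\to\infty$ is nondegenerate in a uniform sense. This allows us to insert an arbitrary collection of quantitatively nondegenerate Einstein metrics on much smaller flag manifolds as fibres, and to correct the error by the usual contraction argument of gluing constructions. The new metric is nondegenerate in the same sense, so the construction can be repeated.

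In Theorem B the simply laced cases are instances of the canonical variation \cite[Chapter 9]{Be}, in the spirit of the fibrations studied in \cite{WZ}, and we claim no novelty for them. The group $F_4$ and the whole series $B_\ell$ and $C_\ell$ need other arguments.

We do not determine the exact growth of $\cN(K)$, and our constant $c$ is very close to $1$. By \cite[Theorem A]{BF}, a classical $K/T$ has at most $6^{\ell^2}$ isolated invariant Einstein metrics up to scale. The gap between the two bounds remains open, as does the finiteness conjecture.

In Section \ref{s1} we recall the Ricci tensor of $K/T$ and study isometries between invariant metrics. Section \ref{s2} contains the gluing construction for the classical groups. Theorems A and B are proved in Sections \ref{s3} and \ref{s4}.

\section{Full flag manifolds}\label{s1}

\subsection{The Ricci tensor of an invariant metric}
Let $Q$ be the negative of the Killing form of $\fr k$, and let $R$ be the root system, viewed as a set of real linear forms on $\fr t$. The tangent space of $K/T$ at $o=eT$ is the sum of the pairwise inequivalent root planes $\fr m_\al$, $\al\in R^+$. An invariant metric therefore has the form $g=\sum x_\al Q|_{\fr m_\al}$ with $x_\al>0$, and $\Ric_g=\sum r_\al x_\al Q|_{\fr m_\al}$. Put $x_{-\al}=x_\al$ and
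\[
\tau(a,b,c)=\frac{a^2-(b-c)^2}{abc}.
\]
A \emph{decomposition} of a root $\al$ is an unordered pair of roots $\{\be,\gamma\}$ with $\be+\gamma=\al$. By \cite{Arv} (see also \cite[Section 3]{AS}),
\[
4r_\al=\frac{4(\al,\al)}{x_\al}+\sum_{\{\be,\gamma\}}2N_{\be,\gamma}^2\,\tau(x_\al,x_\be,x_\gamma),
\]
where the sum is over the decompositions of $\al$. Here $2N_{\be,\gamma}^2=q(p+1)(\be,\be)$ if the $\be$-string through $\gamma$ runs from $\gamma-p\be$ to $\gamma+q\be$. For $K\ne G_2$ this number is the largest of the squared lengths of $\al,\be,\gamma$. Thus, for $K\neq G_2$ and any normalization $|\cdot|$ of the length of roots,
\begin{equation}\label{ric}
F_\al(x)=\frac{4|\al|^2}{x_\al}+\sum_{\{\be,\gamma\}}\max\{|\al|^2,|\be|^2,|\gamma|^2\}\,\tau(x_\al,x_\be,x_\gamma)
\end{equation}
is a fixed positive multiple of $r_\al$. The metric is Einstein if and only if $F_\al(x)$ does not depend on $\al$.

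\subsection{K\"ahler metrics and isometries}
For $\xi\in\fr t$ let $\omega_\xi$ be the invariant $2$-form with $\omega_\xi(X,Y)=Q(\xi,[X,Y])$ at $o$. The root planes are $\omega_\xi$-orthogonal, and on $\fr m_\al$ the form is $\pm\al(\xi)$ times the area form of $Q$. The $\omega_\xi$ are all the closed invariant $2$-forms, and $\xi\mapsto[\omega_\xi]$ is an isomorphism onto $H^2(K/T;\mathbb R)$ \cite[Chapter 8]{Be}. Harmonic forms are invariant because $K$ is connected. Hence, for every invariant metric, the harmonic $2$-forms are exactly the $\omega_\xi$.

A K\"ahler form is harmonic. So if an invariant metric is K\"ahler for some complex structure, then $x_\al=|\al(\xi)|$ for some $\xi$. In particular:
\begin{equation}\label{kahler}
\text{if $\al=\be+\gamma$, then one of $x_\al,x_\be,x_\gamma$ is the sum of the other two.}
\end{equation}

The next fact also follows from classical results on transitive groups, but a direct proof is short.

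\begin{prop}\label{iso}
If the invariant metrics $x$ and $x'$ are isometric, then there is an automorphism $\pi$ of $R$ with $x'_{\pi\al}=x_\al$ for all $\al\in R$.
\end{prop}

\begin{proof}
Let $f$ be an isometry from $x$ to $x'$. We may assume that $f(o)=o$. Since $f$ preserves harmonic forms, $f^*\omega_\xi=\omega_{\phi\xi}$ for some $\phi\in GL(\fr t)$. The invariant distributions defined by the $\fr m_\al$ are exactly the two-dimensional kernels of the forms $\omega_\xi$, so $f$ permutes them. It therefore permutes their leaves through $o$, which are the root spheres $S_\al$. Write $f(S_\al)=S_{\pi\al}$.

The $Q$-area of $S_\al$ is $\kappa/(\al,\al)$, with $\kappa$ independent of $\al$. Hence $\int_{S_\al}\omega_\xi=\pm\kappa\,\al(\xi)/(\al,\al)$, and the transpose of $\phi$ permutes the coroots. So, with a suitable choice of signs, $\pi$ is an automorphism of $R$. In particular it preserves lengths. Comparing the areas of $S_\al$ and $S_{\pi\al}$ gives $x_\al=x'_{\pi\al}$.
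\end{proof}

\section{The full flag manifolds of the classical groups}\label{s2}

\subsection{The Einstein equation}
We use the index set $I=\{1,\dots,\ell+1\}$ in type $A_\ell$, $I=\{0,\pm1,\dots,\pm\ell\}$ in type $B_\ell$, and $I=\{\pm1,\dots,\pm\ell\}$ in types $C_\ell$ and $D_\ell$. Put $n=|I|$, $e_{-i}=-e_i$ and $e_0=0$. The roots are the vectors $e_i-e_j$ with $i\ne j$, except that $j=-i$ is excluded in types $B$ and $D$. Call the corresponding unordered pairs $\{i,j\}$ \emph{admissible}. An invariant metric is a positive function $x_{ij}$ on the admissible pairs which is \emph{even}, that is, $x_{-i,-j}=x_{ij}$. In type $A$, everything that refers to the map $i\mapsto-i$ is to be ignored.

Normalize $|e_1-e_2|=1$. Then \eqref{ric} becomes
\begin{equation}\label{F}
F_{ij}(x)=\frac{c_{ij}}{x_{ij}}+\sum_{k\in I}w_{ijk}\,\tau(x_{ij},x_{ik},x_{jk}).
\end{equation}
Here $c_{ij}=4$, except that $c_{i0}=2$ in type $B$ and $c_{i,-i}=8$ in type $C$. We have $w_{ijk}=0$, and the term is omitted, unless $\{i,k\}$ and $\{j,k\}$ are admissible pairs. Otherwise $w_{ijk}=1$, except that $w_{ijk}=2$ in type $C$ when $j\neq-i$ and $k\in\{-i,-j\}$. In particular,
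\begin{equation}\label{w}
0\le w_{ijk}\le2,\qquad w_{ijk}=1\quad\text{if } k\notin\{\pm i,\pm j\}.
\end{equation}
We shall solve $F(x)=1$, which fixes the Einstein constant.

\subsection{Regular solutions and configurations}
Below, $\|\cdot\|$ is the maximum norm or its operator norm, and $D$ is the derivative with respect to the variables $\log x_{ij}$. Constants in $O(\cdot)$ are absolute. Given an integer $m\ge2$, we write $X\lesssim Y$ if $|X|\le m^{O(1)}Y$. Since $m\ge2$, this notation absorbs absolute constant factors.

Let $\Phi$ denote the map \eqref{F} of type $A$, on any finite index set $Z$. A positive solution $y$ of $\Phi(y)=1$ is \emph{$m$-regular} if
\[
|Z|\le m,\qquad m^{-1}\le y_{ij}\le2m,\qquad \|D\Phi(y)^{-1}\|\le m .
\]
A one-point set carries the empty solution, which we regard as $m$-regular. On a two-point set $\Phi(y)=4/y$, so $y=4$ is $2$-regular.

Each $\Phi_{ij}$ is a sum of $O(m)$ Laurent monomials with bounded exponents and coefficients. Therefore
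\begin{equation}\label{second}
\|D^2\Phi(y)\|\lesssim1\quad\text{whenever } |Z|\le m \text{ and } (3m)^{-1}\le y_{ij}\le6m.
\end{equation}

\begin{lemma}\label{sep}
Distinct $m$-regular solutions $y,y'$ on the same set satisfy $1\lesssim\|\log y'-\log y\|$.
\end{lemma}

\begin{proof}
Put $v=\log y'-\log y$. Since $\Phi(y)=\Phi(y')$, Taylor's formula and \eqref{second} give $\|D\Phi(y)v\|\lesssim\|v\|^2$. Hence $\|v\|\lesssim\|v\|^2$.
\end{proof}

An \emph{$m$-configuration} on $I$ consists of
\begin{itemize}
\item[(a)] a partition of $I$ into \emph{clusters}, with an $m$-regular solution $y$ on each cluster;
\item[(b)] a splitting $I=I_1\sqcup I_2$ into two \emph{halves}, which are unions of clusters and whose sizes differ by at most $2m$.
\end{itemize}
We require that $i\mapsto-i$ preserve each half and carry each cluster, with its solution, to a different cluster. The only exception is the cluster $\{0\}$ in type $B$.

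Let $Z_i$ be the cluster containing $i$. An admissible pair is \emph{inner} if it lies in a cluster, and \emph{outer} otherwise. Put $\sigma=5n/9$ and define the model metric
\[
x^0_{ij}=\begin{cases}
y_{ij}&\text{if $\{i,j\}$ is inner},\\
\sigma&\text{if $\{i,j\}$ is outer and lies in one half},\\
3\sigma&\text{if $i$ and $j$ lie in different halves}.
\end{cases}
\]

\subsection{The linearized equation}
Let $h$ be a function on the outer pairs. For $i\in I_a$, with $I_{a'}$ the other half, put
\[
p_i=\frac2n\sum_{j\in I_a\setminus(Z_i\cup-Z_i)}h_{ij},\qquad q_i=\frac2n\sum_{j\in I_{a'}}h_{ij}.
\]
For an outer pair $\{i,j\}$ put
\[
(\Delta h)_{ij}=\sum_{k\in Z_i}\frac{2w_{ijk}}{y_{ik}}(h_{ij}-h_{kj})+\sum_{k\in Z_j}\frac{2w_{ijk}}{y_{jk}}(h_{ij}-h_{ik}).
\]
Define $\cL=\Delta+\cL_0$, where
\[
(\cL_0h)_{ij}=\begin{cases}
h_{ij}-\frac9{10}(p_i+p_j)-\frac1{10}(q_i+q_j)&\text{if $i,j$ lie in the same half},\\[3pt]
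\frac{13}5h_{ij}-\frac1{10}(p_i+p_j)-\frac{17}{10}(q_i+q_j)&\text{otherwise}.
\end{cases}
\]
We will see that $\cL$ is the main part of the linearized equation on the outer pairs. The key point is that its inverse is bounded independently of the solutions placed on the clusters.

\begin{lemma}\label{lin}
If $n/m$ exceeds an absolute constant, then $\|h\|=O(\|\cL h\|)$ for all $h$.
\end{lemma}

\begin{proof}
Put $\ep=\|\cL h\|+\frac mn\|h\|$. For a function $f$ on $I$ let
\[
(\delta f)_i=\sum_{k\in Z_i\setminus\{i\}}\frac{2}{y_{ik}}(f_i-f_k).
\]
The sum of $\delta f$ over any cluster is zero. If $|f|$ is largest at $i$, then $f_i(\delta f)_i\ge0$. The operator $\Delta$ has the same sign property. Put also
\[
\bar p_a=\frac2n\sum_{j\in I_a}p_j,\qquad \bar q=\frac2n\sum_{j\in I_1}q_j=\frac2n\sum_{j\in I_2}q_j .
\]
The last two sums agree because $h$ is a function of unordered pairs.

Fix $i\in I_a$. Sum $\frac2n(\cL h)_{ij}$ over the range of $j$ that defines $p_i$, and then over the range that defines $q_i$. Each range is a union of clusters and has $n/2+O(m)$ elements. By \eqref{w}, all weights occurring in $(\Delta h)_{ij}$ for these $j$ equal $1$. So the first sum in $\Delta h$ contributes $(\delta p)_i$, respectively $(\delta q)_i$, and the second cancels on each cluster. After multiplying by $10$ we obtain
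\begin{align}
10(\delta p)_i+p_i-q_i-9\bar p_a-\bar q&=O(\ep),\label{pe}\\
10(\delta q)_i+9q_i-p_i-\bar p_{a'}-17\bar q&=O(\ep).\label{qe}
\end{align}
Summing these over $i\in I_a$ and multiplying by $2/n$ gives
\[
8\bar p_a+2\bar q=O(\ep)\quad(a=1,2),\qquad \bar p_1+\bar p_2+8\bar q=O(\ep).
\]
Hence $\bar p_1$, $\bar p_2$ and $\bar q$ are $O(\ep)$.

Now evaluate \eqref{pe} where $|p|$ is largest and \eqref{qe} where $|q|$ is largest. This gives
\[
\|p\|\le\|q\|+O(\ep),\qquad 9\|q\|\le\|p\|+O(\ep),
\]
so $\|p\|$ and $\|q\|$ are $O(\ep)$. Finally, evaluating $\cL h$ where $|h|$ is largest gives $\|h\|=O(\ep)$. For $n/m$ large, the term $\frac mn\|h\|$ is absorbed into the left side.
\end{proof}

\subsection{Gluing}

\begin{prop}\label{glue}
There is an absolute integer $\nu\ge4$ with the following property. If $m\ge2$ and $n\ge m^\nu$, then for every $m$-configuration on $I$ there is an invariant metric $x$ such that
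\[
F(x)=1,\qquad \|\log x-\log x^0\|\le n^{-1/3},\qquad \|DF(x)^{-1}\|\le n.
\]
This metric is neither K\"ahler nor normal. In type $A$ it is an $n$-regular solution.
\end{prop}

\begin{proof}
Write $x_{ij}=x^0_{ij}e^{u_{ij}}$ and $u=(v,h)$, where $v$ and $h$ are the restrictions of $u$ to the inner and outer pairs. We work in the space of even functions, which all the maps below preserve. Put
\[
\|u\|_*=\max\{\|v\|,\sqrt n\,\|h\|\},\qquad \mathcal B=\{u:\|u\|_*\le n^{-1/3}\}.
\]
On $\mathcal B$ we have $\|v\|\le n^{-1/3}$ and $\|h\|\le n^{-5/6}$. The inner entries of $x$ and their reciprocals are $\lesssim1$, and the outer entries are comparable to $n$.

\smallskip
\emph{Step 1: the equations.} Let $\{i,j\}$ be an inner pair in the cluster $Z$. For $k\notin Z$ we have $x^0_{ik}=x^0_{jk}$. Therefore
\begin{equation}\label{in}
F_{ij}=\Phi_{ij}(x|_Z)+\sum_{k\notin Z}w_{ijk}\Big(\frac{x_{ij}}{x_{ik}x_{jk}}-\frac4{x_{ij}}\sinh^2\frac{h_{ik}-h_{jk}}2\Big).
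\end{equation}
Let $\{i,j\}$ be an outer pair. For $k\in Z_i$ we have $x^0_{ij}=x^0_{kj}$, and so
\begin{equation}\label{near}
\tau(x_{ij},x_{ik},x_{jk})=\frac2{x_{ik}}\sinh(h_{ij}-h_{kj})+\frac2{x_{ij}}-\frac{x_{ik}}{x_{ij}x_{kj}}.
\end{equation}
The same holds with $i$ and $j$ exchanged. The rest of $F_{ij}$ is $c_{ij}/x_{ij}+G_{ij}$, where
\[
G_{ij}=\sum_{k\notin Z_i\cup Z_j}w_{ijk}\,\tau(x_{ij},x_{ik},x_{jk})
\]
depends only on $h$.

Each half contributes $n/2+O(m)$ terms of weight $1$ to $G_{ij}$, and there are $O(1)$ other terms. The function $\tau$ is homogeneous of degree $-1$ and symmetric in $b,c$, and
\[
\begin{array}{c|cccc}
(a,b,c)&\tau&a\,\partial_a\tau&b\,\partial_b\tau&c\,\partial_c\tau\\ \hline
(1,1,1)&1&1&-1&-1\\
(1,3,3)&1/9&1/9&-1/9&-1/9\\
(3,1,3)&5/9&13/9&-1/9&-17/9
\end{array}
\]
If $i,j$ lie in the same half, the first two rows apply, one to each half. If they lie in different halves, the third row applies to $k$ in the half of $i$, and its mirror image to $k$ in the half of $j$. Since $1/\sigma=\frac9{10}\cdot\frac2n$, at $u=0$ we find
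\begin{equation}\label{G}
G_{ij}=1+O(m/n),\qquad \|DG-\cL_0\|=O(m/n).
\end{equation}
By \eqref{in}--\eqref{G} we have $\|F(x^0)-1\|\lesssim n^{-1}$, and thus
\begin{equation}\label{res}
\|F(x^0)-1\|_*\lesssim n^{-1/2}.
\end{equation}

\smallskip
\emph{Step 2: the derivative.} Let $L$ be the block diagonal operator which is $D\Phi(y)$ on the inner pairs of each cluster and $\cL$ on the outer pairs. By $m$-regularity and Lemma \ref{lin}, $\|L^{-1}\|_*\lesssim1$. We estimate the four blocks of $DF-L$ on $\mathcal B$, in the norm $\|\cdot\|$.

\begin{itemize}
\item \emph{Inner equations, variables $v$.} By \eqref{second}, $D\Phi(x|_Z)$ differs from $D\Phi(y)$ by $\lesssim n^{-1/3}$. The sum in \eqref{in} contributes $\lesssim n(n^{-2}+n^{-5/3})$. This block is $\lesssim n^{-1/3}$.
\item \emph{Inner equations, variables $h$.} By \eqref{in} this block is $\lesssim n(n^{-2}+n^{-5/6})\lesssim n^{1/6}$.
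\item \emph{Outer equations, variables $v$.} Only the at most $2m$ terms \eqref{near} contribute. This block is $\lesssim n^{-5/6}+n^{-2}\lesssim n^{-5/6}$.
\item \emph{Outer equations, variables $h$.} The derivative of the $\sinh$ terms in \eqref{near} differs from $\Delta$ by $\lesssim n^{-1/3}$. The other terms in \eqref{near}, and $c_{ij}/x_{ij}$, contribute $\lesssim n^{-1}$. Since $\|D^2G\|=O(1)$ on $\mathcal B$, \eqref{G} gives $\|DG-\cL_0\|\lesssim n^{-5/6}$. This block is $\lesssim n^{-1/3}$.
\end{itemize}
Passing to the norm $\|\cdot\|_*$ multiplies the second block by $n^{-1/2}$ and the third by $n^{1/2}$. Hence
\begin{equation}\label{der}
\|DF-L\|_*\lesssim n^{-1/3}\quad\text{on }\mathcal B.
\end{equation}

\smallskip
\emph{Step 3: the solution.} Put $\Psi(u)=u-L^{-1}(F(x^0e^u)-1)$. If $n\ge m^\nu$ and $\nu$ is large enough, then \eqref{res} and \eqref{der} give
\[
\|\Psi(0)\|_*\le\tfrac12n^{-1/3},\qquad \|D\Psi\|_*\le\tfrac12\quad\text{on }\mathcal B.
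\]
So $\Psi$ is a contraction of $\mathcal B$, and its fixed point gives a solution $x$. At this point $\|DF^{-1}\|_*\le2\|L^{-1}\|_*\lesssim1$. Since $\|u\|\le\|u\|_*\le\sqrt n\|u\|$, it follows that $\|DF^{-1}\|\lesssim\sqrt n$.

Increasing $\nu$, we obtain $\|DF^{-1}\|\le n$, and also
\begin{equation}\label{size}
1/n\le x_{ij}\le n/4\ \text{ for inner pairs},\qquad n/2\le x_{ij}\le2n\ \text{ for outer pairs}.
\end{equation}
In type $A$ this says that $x$ is $n$-regular. Finally, an outer pair in $I_1$ and an index in $I_2$ give a triple of roots on which $x/\sigma$ is close to $(1,3,3)$. So $x$ is not normal, and by \eqref{kahler} it is not K\"ahler.
\end{proof}

\section{Proof of Theorem A}\label{s3}

Two solutions on finite sets are \emph{isomorphic} if a bijection of the sets carries one to the other. Let $N(m)$ be the number of isomorphism classes of $m$-regular solutions on a set of exactly $m$ points. It is finite by Lemma \ref{sep}.

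\begin{lemma}\label{count}
After increasing the absolute constant $\nu$, the following hold for all $m\ge2$.
\begin{itemize}
\item[(i)] If $n\ge2^\nu$, then $N(n)\ge n/2$.
\item[(ii)] If $n\ge m^\nu$ and $s=\lfloor n/m\rfloor$, then $N(n)\ge\binom{N(m)+s-1}{s}$.
\item[(iii)] If $K$ has rank $\ell\ge m^\nu$ and $s=\lfloor\ell/m\rfloor$, then $\cN(K)\ge\binom{N(m)+s-1}{s}$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that the solutions produced by Proposition \ref{glue} from two $m$-configurations differ by a permutation of $I$. By \eqref{size} the permutation maps clusters to clusters. It matches the logarithms of the cluster solutions up to an error $2n^{-1/3}$. By Lemma \ref{sep}, for large $\nu$ it matches them exactly. So the two configurations have the same multiset of isomorphism classes of cluster solutions.

Any data (a), symmetric under $i\mapsto-i$ as required, can be completed to a configuration. Indeed, assign the sets $Z\cup-Z$, which have at most $2m$ elements, one at a time to the currently smaller half.

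For (i), take $m=2$ and let the number of two-point clusters range from $0$ to $\lfloor n/2\rfloor$. For (ii), choose any multiset of $s$ classes among the $N(m)$ available ones. Place them on disjoint $m$-element subsets of $I$, and let the other points be one-point clusters.

For (iii), note that $\ell\ge16$, so $K$ is classical, and that $n\ge\ell$. Place the $s$ clusters in $\{1,\dots,\ell\}$. In types $B$, $C$ and $D$, add their images under $i\mapsto-i$. Let the other points be one-point clusters. All the resulting metrics have the same Einstein constant, so homothetic ones are isometric. As $\ell\ge5$, automorphisms of $R$ act on metrics through permutations of $I$. By Proposition \ref{iso} and the first paragraph, different multisets give non-homothetic metrics.
\end{proof}

Put $M=\nu^2+2\nu+2$. By (i) we can fix $m$ with $N(m)\ge M+2$. Then (ii) gives $N(n)\ge\binom{s+M+1}{M+1}$ for $n\ge m^\nu$, and this is a polynomial of degree $M+1$ in $s=\lfloor n/m\rfloor$. Hence there is $m_0\ge2$ with
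\[
N(m_0)\ge m_0^{M}.
\]
Define
\[
m_{j+1}=m_j^\nu,\qquad t_j=\frac{\log m_j}{m_j},\qquad \gamma_j=\frac{\log N(m_j)}{m_j}.
\]
Then $\gamma_0\ge Mt_0$ and $t_{j+1}=\nu m_j^{1-\nu}t_j\le t_j/2$. We use the inequality
\[
\binom{N+s-1}s\ge\frac{N^s}{s!}\ge\Big(\frac Ns\Big)^s.
\]
Applying (ii) with $m=m_j$ and $s=m_j^{\nu-1}$ gives $\gamma_{j+1}\ge\gamma_j-\nu t_j$. Therefore, for all $j$,
\[
\gamma_j\ge(M-2\nu)t_0=(\nu^2+2)t_0.
\]

Now let $K$ have rank $\ell\ge m_1$, and choose $j$ with $m_{j+1}\le\ell<m_{j+2}$. Put $s=\lfloor\ell/m_j\rfloor$. Then $s\le m_j^{\nu^2}$ and $sm_j\ge\ell/2$. By (iii),
\[
\log\cN(K)\ge s\big(\log N(m_j)-\log s\big)\ge sm_j(\gamma_j-\nu^2t_j)\ge t_0\,\ell .
\]
The metrics counted here are nondegenerate by Proposition \ref{glue}. This proves Theorem A with $c=e^{t_0}$ and $\ell_0=m_1$. \qed

\section{Proof of Theorem B}\label{s4}

The space $SU(2)/T$ has one invariant metric up to scale. On $SU(3)/T$ every invariant Einstein metric is K\"ahler or normal \cite{Arv}, and $\cN(G_2)=2$ by \cite[Theorem A]{ACS}. It remains to construct metrics for the other groups.

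We shall use the Poincar\'e--Miranda theorem \cite{Ku}: a continuous map $(f_1,f_2,f_3)$ from a box in $\mathbb R^3$ to $\mathbb R^3$ has a zero if each $f_i$ is positive on one of the two faces normal to the $i$-th axis and negative on the other.

\subsection{The simply laced groups}
Normalize $|\al|=1$ and let $h$ be the Coxeter number of $R$. Every root has $h-2$ decompositions. Let $S\subsetneq R$ be a closed root subsystem whose components all have Coxeter number $k$. Suppose that every root outside $S$ has exactly $q$ decompositions with a summand in $S$. Put $x_\al=a$ on $S$ and $x_\al=1$ elsewhere. Then \eqref{ric} gives
\[
F_\al=\frac{k+2}a+(h-k)a\quad(\al\in S),\qquad F_\al=h+2+q-qa\quad(\al\notin S).
\]
So the metric is Einstein for $a=1$ and for
\[
a=\frac{k+2}{h-k+q}.
\]

If $S$ has full rank, the hypothesis holds with $q=2k$. Indeed, $\sum_{\be\in S}\langle\al,\be^\vee\rangle^2=4k$ for every root $\al$. For $\al\notin S$ the numbers $\langle\al,\be^\vee\rangle$ are $0$ or $\pm1$, and $\al-\be$ is a root exactly when the number is $1$.

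For $S=A_{\ell-1}$ we have $q=\ell-1$ in $A_\ell$ and $q=2\ell-4$ in $D_\ell$. This gives the known metrics \cite{Arv,Sak} with
\[
a=\frac{\ell+2}{\ell}\quad(A_\ell,\ \ell\ge3),\qquad a=\frac{\ell+2}{3\ell-6}\quad(D_\ell,\ \ell\ge5).
\]
Subsystems of full rank give the following values.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|cc|cccccc}
R&D_4&E_6&E_7&E_7&E_8&E_8&E_8&E_8&E_8&E_8\\ \hline
S&4A_1&3A_2&A_7&7A_1&D_8&A_8&2D_4&2A_4&4A_2&8A_1\\
a&\frac12&\frac13&\frac5{13}&\frac15&\frac4{11}&\frac{11}{39}&\frac29&\frac15&\frac5{33}&\frac18
\end{array}
\]
In every case $a\ne1,2$, and some triple of roots carries the values $(1,1,a)$. So the metric is not normal, and by \eqref{kahler} it is not K\"ahler. By Proposition \ref{iso}, different values of $a$ in the table give non-homothetic metrics.

\subsection{The groups of type $C_\ell$, $\ell\ge2$}
Give the roots $e_i-e_j$, $e_i+e_j$ and $2e_i$ ($i,j>0$, $i\neq j$) the values $a$, $1$ and $z$. We label each component of $F$ by the value of the metric on the corresponding roots. By \eqref{F},
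\begin{align*}
F_a&=(\ell+2)/a+(\ell-2)a+4\tau(a,1,z),\\
F_1&=4+2(\ell-2)(2-a)+4\tau(1,a,z),\\
F_z&=8/z+2(\ell-1)\tau(z,a,1).
\end{align*}
Expanding gives
\[
a(F_1-F_a)=(1-a)\big(8(1+a)/z-\ell-10+3(\ell-2)a\big).
\]
Thus $F_1=F_a$ along the curve
\[
z=\frac{8(1+a)}{\ell+10-3(\ell-2)a},\qquad 0<a\le\frac{\ell+2}{3\ell+2}.
\]
At the right endpoint $z=1$ and $F_z-F_1=2a>0$. As $a\to0$, we have $z\to z_0=8/(\ell+10)<1$ and
\[
a(F_z-F_1)\to-(2\ell+2)(1-z_0^2)/z_0<0.
\]
So the curve contains an Einstein metric, which is not normal because $a<1$. If it were K\"ahler, then $x_{2e_1}=x_{2e_2}$ would give $|e_1(\xi)|=|e_2(\xi)|$. One of $x_{e_1\pm e_2}$ would then vanish, which is impossible.

\subsection{The groups of type $B_\ell$, $\ell\ge3$}
Give the roots $e_1$, $e_j$, $e_1\pm e_j$ and $e_i\pm e_j$ ($i,j\ge2$) the values $s$, $t$, $1$ and $d$. With $\mu=2\ell-4\ge2$, formula \eqref{F} gives
\begin{align*}
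F_s&=\frac2s+(\mu+2)\frac{s^2-(t-1)^2}{st},&
F_t&=\frac{6-2s}t+\frac{2(t^2-1)}{st}+\mu\Big(\frac2t-\frac d{t^2}\Big),\\
F_d&=\frac{\mu+2}d+d\Big(2+\frac1{t^2}\Big),&
F_1&=6-\frac st-\frac{t^2-1}{st}+\mu(2-d).
\end{align*}
Put $\ep=1-1/t$ and consider the box
\[
\frac1{\mu+4}\le s\le\frac3{\mu+6},\qquad 0\le\ep\le\frac1{2(\mu+6)},\qquad \frac12\le d\le1.
\]
On it $s\le3/8$, $\ep\le1/16$ and $\mu\ep^2\le1/96$. The function
\[
\Lambda=\frac{F_t+2F_1}3=4+\frac2t-\frac{4s}{3t}+\frac\mu3\Big(\frac2t-\frac d{t^2}+4-2d\Big)
\]
decreases in $d$. At $d=1$ it equals $\mu+6-2\ep-4s/(3t)-\mu\ep^2/3$. Evaluating also at $d=1/2$, we get $\mu+5<\Lambda<6+3\mu/2$ on the box. The signs on the faces are as follows.
\begin{itemize}
\item If $d=1$, then $F_d\le\mu+5<\Lambda$. If $d=1/2$, then $F_d>2\mu+5>\Lambda$.
\item If $s=3/(\mu+6)$, then
\[
F_s\le\frac2s+(\mu+2)s=\mu+5-\frac{\mu^2}{3(\mu+6)}<\Lambda.
\]
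If $s=1/(\mu+4)$, then $(t-1)^2/t\le2\ep^2$ gives $F_s>2\mu+7>\Lambda$.
\item We have
\[
F_t-F_1=\frac{3\ep(t+1)}s-\frac st-\ep\big(6+2\mu-\mu d(2-\ep)\big).
\]
This equals $-s<0$ at $\ep=0$. At $\ep=1/(2\mu+12)$ it is at least $\ep(\mu+6)-\mu\ep^2/2-3/8>0$.
\end{itemize}
Hence $(F_s-\Lambda,\,F_t-F_1,\,F_d-\Lambda)$ has a zero in the box, and this zero is an Einstein metric. It is not normal since $s<1$. It is not K\"ahler since a triple of roots carries the values $(1,1,d)$ with $d\le1$.

\subsection{The group $F_4$}
Take $u_1,u_2,u_3$ and $v_1,v_2,v_3$ in two orthogonal planes, with $\sum u_i=\sum v_j=0$, $|u_i|^2=2/3$ and $|v_j|^2=1/3$. The roots of $F_4$ fall into the four classes below. We give them the values $a$, $b$, $t$ and $1$. The last column lists the decompositions of one root according to the values on the two summands.
\[
\begin{array}{c|c|c|l}
\text{roots}&|\al|^2&x_\al&\text{decompositions}\\ \hline
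u_i-u_j&2&a&(a,a),\ 3(t,t),\ 3(1,1)\\
v_i-v_j&1&b&(b,b),\ 3(1,1),\ 6(t,1)\\
\pm(u_i+2v_j)&2&t&2(a,t),\ 2(b,1),\ 2(t,t),\ (1,1)\\
\pm(u_i-v_j)&1&1&2(a,1),\ 2(b,1),\ 2(b,t),\ 2(t,1),\ 2(1,1)
\end{array}
\]
With $\kappa=1+t^{-2}$, formula \eqref{ric} gives
\begin{align*}
F_a&=\frac{10}a+6a\kappa,\\
F_b&=\frac5b+3b+\frac{12(b^2-(1-t)^2)}{bt},\\
F_t&=\frac{28}t+2t-\frac{4a}{t^2}-\frac{4b}t-\frac{4(1-t^2)}{bt},\\
F_1&=34-4a-2b-4t-\frac{4b}t+\frac{4(1-t^2)}{bt}.
\end{align*}
Put
\[
\Lambda=\frac{F_t+F_1}2=17+\frac{14}t-t-2a\kappa-b\Big(1+\frac4t\Big),
\]
and consider the box $0.25\le a\le1.5$, $0.15\le b\le0.3$, $0.95\le t\le1$. On it
\[
2\le\kappa\le2.11,\qquad 28.4\le\Lambda+2a\kappa\le30.1,\qquad 22\le\Lambda\le30.1.
\]
These bounds give the following signs.
\begin{itemize}
\item The function $F_a-\Lambda=10/a+8a\kappa-(\Lambda+2a\kappa)$ is positive at $a=0.25$, negative at $a=0.8$ and positive at $a=1.5$.
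\item At $b=0.15$ we have $F_b>33>\Lambda$. At $b=0.3$ we have $F_b<21.4<\Lambda$.
\item We have
\[
F_t-F_1=\frac{28}t+6t-34+2b-4a(t^{-2}-1)-\frac{8(1-t^2)}{bt}.
\]
This equals $2b>0$ at $t=1$, and it is less than $1.78-2.73<0$ at $t=0.95$.
\end{itemize}
Applying the Poincar\'e--Miranda theorem to the parts $a\le0.8$ and $a\ge0.8$ of the box, we get one Einstein metric with $a<0.8$ and one with $a>0.8$. Both have a triple of roots with values $(1,1,b)$, where $b\le0.3$, so neither is K\"ahler or normal.

For both metrics the largest value on the short roots is $1$. The smallest value on the long roots is below $0.8$ for the first and above $0.8$ for the second. By Proposition \ref{iso} they are not homothetic. This completes the proof of Theorem B. \qed

\end{document}
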